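\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}
\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Fbar{\overline{\FF}_p}
\newcommand\mr{\operatorname{mr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\AAA{\mathcal{A}}
\newcommand\BBB{\mathcal{B}}
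\newcommand\OOO{\mathcal{O}}
\newcommand\step[1]{\vskip.08in\noindent{\sf #1}}

\begin{document}

\title{Hurwitz orbits of reflection factorizations of Singer cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis, Reiner and Stanton conjectured that two reflection factorizations of a Singer cycle in $GL_n(\FF_q)$ lie in the same Hurwitz orbit whenever they have the same multiset of determinants. We prove this for every $n\geq 3$ and every length, provided that $q$ is a prime exceeding an absolute constant. The result extends to regular elliptic elements of large order. We also show that the conjecture fails in $GL_2(\FF_4)$. The proof combines a congruence for orbit sizes, character sums in rank three, and an induction based on point-hyperplane incidences.
\end{abstract}

\maketitle

\section{Introduction and main result}

The braid group on $\ell$ strands acts on the ordered factorizations $c=t_1\cdots t_\ell$ of a group element by the {\it Hurwitz moves}
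\[
\sigma_i:(t_i,t_{i+1})\longmapsto (t_it_{i+1}t_i^{-1},\,t_i).
\]
Its orbits are the connected components of spaces of branched covers of the sphere. Two transitivity results form the background to this paper.

\begin{theorem*}[Clebsch \cite{Clebsch}, Hurwitz \cite{Hurwitz}]
Any two factorizations of an $n$-cycle into $\ell$ transpositions lie in the same Hurwitz orbit.
\end{theorem*}

\begin{theorem*}[Bessis \cite{Bessis}, Lewis and Reiner \cite{LR}]
In a finite real reflection group, the shortest reflection factorizations of a Coxeter element form one Hurwitz orbit. Factorizations of any length lie in the same orbit exactly when they have the same multiset of conjugacy classes.
\end{theorem*}

We seek the corresponding statement for $GL_n(\FF_q)$. Here a {\it reflection} is an element whose fixed space is a hyperplane, and its conjugacy class is specified by its determinant. An element is {\it regular elliptic} if its characteristic polynomial is irreducible, and is a {\it Singer cycle} if it has order $q^n-1$. Lewis, Reiner and Stanton \cite{LRS} counted the reflection factorizations of a Singer cycle and proposed the following.

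\begin{conjecture*}[{\cite[Conjecture 6.1]{LRS}}]
Two reflection factorizations of a Singer cycle in $GL_n(\FF_q)$ with the same multiset of determinants lie in the same Hurwitz orbit.
\end{conjecture*}

They proved this for $n=\ell=2$ and checked several small cases. Our main result covers all lengths and all $n\geq3$ at once, over all but finitely many prime fields.

\begin{theorem}\label{main-theorem}
There is an absolute constant $p_0$ such that the following holds for all primes $p\geq p_0$, all $n\geq 3$ and all $\ell$. Two factorizations of a Singer cycle in $GL_n(\FF_p)$ into $\ell$ reflections lie in the same Hurwitz orbit if and only if they have the same multiset of determinants.
\end{theorem}

It follows that the formula of \cite[Theorem 1.3]{LRS} measures single orbits. If a multiset of determinants has product $\det(c)$ and contains $1$ exactly $m$ times, then its orbit has
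\[
[n]_p^{\ell-1}\sum_{i=0}^{\min(m,\ell-n)}(-1)^i\binom{m}{i}\qbin{\ell-i-1}{n-1}{p}
\]
elements for each distinct ordering of the multiset, where $[n]_p=1+p+\cdots+p^{n-1}$.

A Singer cycle has order $[n]_p$ modulo scalars, so Theorem~\ref{main-theorem} is a special case of the next statement.

\begin{theorem}\label{elliptic-theorem}
Theorem~\ref{main-theorem} holds for every regular elliptic element $c$ whose image in $PGL_n(\FF_p)$ has order at least $p^{3(n-1)/4}$.
\end{theorem}

Some restriction on $(n,q)$ is unavoidable.

\begin{theorem}\label{counterexample-theorem}
The conjecture is false in $GL_2(\FF_4)$ for every $\ell\geq 3$.
\end{theorem}

\noindent
We have not computed $p_0$. Apart from Theorem~\ref{counterexample-theorem}, we do not settle the conjecture for $n=2$, for small primes, or for fields that are not prime.

For a fixed group, the Conway--Parker theorem \cite[Appendix]{FV} describes the Hurwitz orbits once every class is used often enough. When the length is fixed and the field grows, transitivity becomes a {\it strong approximation} problem for a character variety. Bourgain, Gamburd and Sarnak \cite{BGS} and Chen \cite{Chen} solved this problem for the Markoff surface and large primes. Kingsbury-Neuschotz \cite{KN} and Chen \cite{Chen2} have since treated other cubic surfaces. The varieties behind Theorem~\ref{main-theorem} have dimension $(n-1)(2\ell-n-2)$, and the bound $p_0$ has to be uniform as this grows.

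We borrow two ideas from that work. The method of raising the order of a twist in Section~\ref{rank-three-section} is that of \cite{BGS}, and Proposition~\ref{congruence} carries the idea of Chen's congruence to higher dimension. Section~\ref{frames-section} reviews the description of reflection tuples by frames. Section~\ref{rank-three-section} constructs a distinguished orbit for three factors, and Section~\ref{induction-section} extends it to every length. Sections~\ref{pair-section} and \ref{block-section} show that every factorization of $c$ can be moved to meet the hypotheses of that construction. The theorems are proven in Section~\ref{proof-section}, and Section~\ref{remarks-section} contains remarks and questions.

Estimates refer to $p\to\infty$ and are uniform in $n$, $\ell$ and all matrices involved.

\section{Review of Gram matrices and frames}\label{frames-section}

In this section and Section~\ref{coordinates-section} the field $F$ has odd characteristic, but is otherwise arbitrary.

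\subsection{Gram matrices}
Write a reflection as $t=1+vf$, with {\it root} $v$ and {\it covector} $f$, and call $\det(t)=1+f(v)$ its {\it color}. A tuple $(t_1,\ldots,t_\ell)$ with colors $\alpha_i$ has {\it Gram matrix} $G=(a_{ij})$, where $a_{ij}=f_i(v_j)$. It is defined up to conjugation by a diagonal matrix. Say that $t$ {\it sees} a vector or subspace if $f$ does not vanish on it. The tuple is {\it connected} if the directed graph of nonzero $a_{ij}$ is strongly connected. The move $\sigma_i$ swaps two positions and replaces $(v_{i+1},f_{i+1})$ by
\begin{equation}\label{move}
\left(v_{i+1}+a_{i,i+1}v_i,\ \ f_{i+1}-\alpha_i^{-1}a_{i+1,i}f_i\right),
\end{equation}
from which one sees that it preserves connectedness.

A {\it block} is a subsequence of the tuple. Hurwitz moves can bring any block to the front unchanged, so moves on a block extend to moves on the tuple. An entry is {\it linked} to a block if it sees a root of the block and some entry of the block sees its root.

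\begin{lemma}\label{seeing-lemma}
Given $(t_1,\ldots,t_k)$ and a subspace $Y$, one of a fixed list of at most $k^{2k}$ braids has the following effect. For some $r$, the first $r$ entries see $Y$, and no other entry sees $Y+\langle v_1,\ldots,v_r\rangle$. In particular, this subspace is stable under all entries.
\end{lemma}
\begin{proof}
Suppose that $t_1,\ldots,t_r$ see $Y$ and a later entry $t$ sees $Y+\langle v_1,\ldots,v_r\rangle$. Bring $t$ unchanged to position $r+1$. If it does not see $Y$, move it further left, conjugating it by each entry passed. By \eqref{move}, it sees $Y$ as soon as it has passed an entry whose root it sees. This increases $r$, using one of at most $k^2$ braids.
\end{proof}

\begin{corollary}\label{chain-corollary}
Let $B$ be a nonempty block at the front of a connected tuple. After moves on the other entries, all of them see the span of the roots of $B$. They can then be listed so that each is linked to the block formed by $B$ and its predecessors in the list.
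\end{corollary}

\subsection{Frames}
Conversely, $G$ defines a tuple on $E=F^\ell$ whose roots are the standard basis and whose covectors are the rows of $G$; here we allow $t_i=1$. Let $G^+,G^-$ be the strictly upper and lower parts of $G$, and $\alpha=\operatorname{diag}(\alpha_i)$. The product $g=t_1\cdots t_\ell$ on $E$ satisfies the Killing--Coxeter identity (see Boalch \cite{Boalch})
\begin{equation}\label{KC}
(1-G^+)g=\alpha+G^-,\qquad\text{so that}\qquad M(X):=X(1-G^+)-\alpha-G^-=(1-G^+)(X-g).
\end{equation}

\begin{definition}
A {\it frame} of $g\in GL(E)$ is an ordered decomposition $E=L_1\oplus\cdots\oplus L_\ell$ into lines, in which the matrix of $g$ has the form \eqref{KC}. We identify it with the tuple it determines. The multiset of colors is regarded as fixed, and the braid group acts on the frames having these colors in some order. Put
\[
\mr(g):=\min_{\lambda\in\overline F}\rank(g-\lambda).
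\]
\end{definition}

The {\it product} of a block is taken on the span of its lines. The following facts are read off from \eqref{KC}.
\begin{itemize}
\item The matrix $M(X)$ of a block is a principal submatrix of that of the tuple. Thus enlarging a block cannot decrease $\mr$ of its product.
\item Consecutive lines form a frame of their product. They may be replaced by any other frame of this product without changing the other entries.
\item {\it Rescaling} $g$ to $\lambda g$ multiplies the colors by $\lambda$, and changes neither the frames nor the Hurwitz action. This is the scalar shift of \cite{Boalch}.
\item Reversing a frame of $g$ gives a frame of $g^{-1}$. Reversing and transposing $G$ exchanges roots and covectors; the word {\it dually} refers to this symmetry.
\end{itemize}

\begin{lemma}\label{lifting-lemma}
Let $c\in GL(V)$ be regular elliptic, with $\dim V=n\geq2$. A factorization of $c$ into $\ell$ reflections is connected, and is determined up to conjugacy by its Gram matrix. It is the image of a frame of $c\oplus 1$ under the projection $V\oplus F^{\ell-n}\to V$.
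\end{lemma}
\begin{proof}
Irreducibility of $c$ shows that the roots span $V$, the covectors span $V^*$, and the tuple is connected. Hence $V=E/\ker G$. By \eqref{KC} one has $\ker G=\ker(g-1)$. Since $c-1$ is invertible, this subspace has a $g$-stable complement.
\end{proof}

A {\it last vertex} of color $b$ is a pair $(v,\phi)\in E\times E^*$ with $\phi(v)=1$ and $\phi(gv)=b$, up to scaling. Its {\it residual operator} is the inverse of the compression of $g^{-1}$ to $\ker\phi$ along $v$. Frames of $g$ with last color $b$ are obtained by attaching a last vertex to a frame of its residual operator, with $L_\ell=\langle v\rangle$. The last entry is linked to the others exactly when neither $v$ nor $\phi$ is an eigenvector, and we then call the vertex {\it linked}. {\it First vertices} of color $a$ are defined in the same way by $\phi(g^{-1}v)=a^{-1}$; their residual operators are compressions of $g$.

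\subsection{Pairs}\label{pairs-subsection}
The product $w$ of a pair $(t_1,t_2)$ has {\it trace} $x=\alpha_1+\alpha_2+a_{12}a_{21}$. The {\it order} of the pair, or of $x$, is the multiplicative order of the ratio of the eigenvalues $\mu_\pm$ of $w$. We set it equal to $1$ if $a_{12}a_{21}=0$. For given colors, $O(m^2)$ traces have order at most $m$.

A {\it flow} replaces $(L_1,L_2)$ by $(zL_1,zL_2)$, where $z$ is an invertible polynomial in $w$. The case $z=w$ is the {\it twist} $\sigma_1^2$. If $a_{12}a_{21}\neq0$, flows move each root through a set spanning the plane of the two roots, and likewise for covectors.

Suppose that the order exceeds $1$, and rescale so that $\mu_\pm\neq1$. Let $e_\pm$ and $e_\pm^*$ be dual eigenvectors and eigencovectors of $t_1t_2$ for $\mu_\pm$. Consider a third entry $s=1+vf$, and let $d'=\det(t_2s)$. The characteristic polynomial of the triple at $\mu_\pm$ is a nonzero multiple of $f(e_\pm)e_\pm^*(v)$. Under the flow $e_+\mapsto\zeta e_+$, $e_-\mapsto e_-$, the trace of $(t_2,s)$ becomes
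\begin{equation}\label{conic}
y(\zeta)=\kappa_+\zeta+\kappa_0+\kappa_-\zeta^{-1},\qquad\text{with $\kappa_\pm$ a nonzero multiple of } f(e_\pm)e_\mp^*(v).
\end{equation}
Say that $s$ {\it crosses} the pair if $y(\zeta)$ is not constant. The crossing is {\it special} if $\kappa_0=0$ and $\kappa_+\kappa_-=d'$. By considering the zeros of $y\pm2\sqrt{d'}$, one sees that a crossing is special exactly when $y(\zeta)^2-4d'$ is a square in $\overline F(\zeta)$. The same terms apply when $s$ precedes the pair.

\section{Factorizations with three factors}\label{rank-three-section}

\subsection{Coordinates}\label{coordinates-section}
Let $h\in GL_3(F)$ have characteristic polynomial $\chi$, and assume $\mr(h)=2$. The two adjacent pairs in a frame of $h$ have characteristic polynomials
\[
\chi_{12}=X^2-xX+d,\qquad \chi_{23}=X^2-yX+d',\qquad\text{where } d=\alpha_1\alpha_2,\ d'=\alpha_2\alpha_3.
\]
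Put $D=(X-\alpha_2)\chi=X^4-s_1X^3+s_2X^2-s_3X+dd'$. Call $x$, or its pair, {\it ordinary} if $\chi_{12}$ is coprime to $D$. Equivalently, $a_{12}a_{21}\ne0$ and $\chi_{12}$ is coprime to $\chi$. The same term applies to $y$. The Desnanot--Jacobi identity for $M(X)$ reads
\begin{equation}\label{DJ}
Q_{x,y}:=\frac{\chi_{12}\chi_{23}-D}{X}=\Lambda\Lambda',\qquad
\begin{aligned}
\Lambda&=a_{13}(X-\alpha_2)+a_{12}a_{23}X,\\ \Lambda'&=a_{31}(X-\alpha_2)+a_{32}a_{21}.
\end{aligned}
\end{equation}
Explicitly, with $k=d+d'-s_2$,
\[
Q_{x,y}=-(x+y-s_1)X^2+(xy+k)X-(d'x+dy-s_3).
\]
We regard $Q_{x,y}$ as a binary quadratic form, with discriminant $\Delta(x,y)$. For $\rho\in\PP^1$ put $\Lambda_\rho=X-\rho$, with $\Lambda_\infty=1$. The group $J=F[h]^\times/F^\times$ acts simply transitively on the lines spanned by cyclic vectors of $h$.

\begin{lemma}\label{coordinates-lemma}
Let $x,y$ be ordinary.
\begin{enumerate}
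\item[(i)] First vertices with residual trace $y$ are labeled bijectively by the cyclic lines $\langle\chi_{23}(h)^{-1}v_1\rangle$. Last vertices with residual trace $x$ are labeled bijectively by the cyclic lines $\langle v_3\rangle$.
\item[(ii)] The frames at such a first vertex correspond to the classes $\Lambda$ in $T_y:=(F[X]/\chi_{23})^\times/F^\times$, and the flow by $z$ multiplies $\Lambda$ by $z(X)$. The same holds at a last vertex, with $T_x:=(F[X]/\chi_{12})^\times/F^\times$ and $z(X)^{-1}$.
\item[(iii)] The frames with traces $x,y$ and first label $u$ correspond to the roots $\rho\in\PP^1(F)$ of $Q_{x,y}$. The last label is $\Lambda_\rho(h) u$.
\end{enumerate}
\end{lemma}
\begin{proof}
A first vertex $(v_1,\phi)$ satisfies $\phi\adj(X-h)v_1=\chi_{23}$. Coprimality with $\chi$ forces $v_1$ to be cyclic, and for cyclic $v_1$ this equation has a unique solution $\phi$. This and its mirror image give (i).

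Let $w$ be the residual operator. Its frames correspond to the lines $L_3$ that are not eigenlines. For $u\in\ker\phi$ put $\Lambda^u=\phi h\adj(X-w)u$. Then
\[
(X-h)\adj(X-w)u=\chi_{23}u-\Lambda^uv_1,
\]
so $\chi_{23}(h)u=\Lambda^u(h)v_1$. Thus $u\mapsto\Lambda^u$ is an isomorphism onto $F[X]/\chi_{23}$, and it carries $w$ to multiplication by $X$. A calculation gives $\Lambda^{v_3}=\alpha_3\Lambda$. Similarly $\Lambda'=f_3\adj(X-t_1t_2)v_1$ is multiplied by $z(X)$ modulo $\chi_{12}$ under a flow of the first pair, while $X\Lambda\Lambda'\equiv-D$. This proves (ii). Part (iii) follows, since $Q_{x,y}(\rho)=0$ determines $x$ from $y$ and $\rho$.
\end{proof}

For ordinary $x$ with $x^2\neq4d$, the trace $y$ is therefore a function of degree two of $\rho$, branched at the roots of $\Delta(x,\cdot)$. So $t_3$ crosses the first pair, and the crossing is special exactly when
\begin{equation}\label{Cayley}
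\Delta(x,y)=(x^2-4d)(y^2-4d')
\end{equation}
holds for all $y$.

\begin{lemma}\label{Cayley-lemma}
If \eqref{Cayley} holds identically in $x,y$, then all colors equal some $\alpha$, and $\chi=(X-\alpha)(X+\alpha)^2$.
\end{lemma}
\begin{proof}
Comparing coefficients gives $k=2(d+d')$, $s_3=-s_1d=-s_1d'$ and $k^2-4s_1s_3=16dd'$. These force $s_1=s_3=0$ and $d=d'$, and then $D=(X^2-d)^2$. Finally $D(\alpha_2)=0$ gives $\alpha_1=\alpha_2$.
\end{proof}

\begin{lemma}\label{flows-lemma}
Let $F$ be algebraically closed. Assume that $\alpha_1\neq\alpha_3$, or that the three colors are equal and are not an eigenvalue of $h$. A set of frames stable under both flows, and containing a frame with $x,y$ ordinary, contains every frame with $x$ ordinary.
\end{lemma}
\begin{proof}
For each ordinary $x$ or $y$, consider the labels of the vertices met by the set. By Lemma~\ref{coordinates-lemma}, these sets of labels are nonempty translates of one another. Their common stabilizer in $J$ contains $\Lambda_\rho/\Lambda_r$ whenever $\rho,r$ are the two roots of $Q_{x,y}$ with $x,y$ ordinary. Such elements generate the two-dimensional connected group $J$, provided that $(x,y)\mapsto[Q_{x,y}]\in\PP^2$ is dominant. The determinant of $Q,\partial_xQ,\partial_yQ$ is
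\[
(d-d')(xy-k)+(s_1d'-s_3)x+(s_3-s_1d)y.
\]
It vanishes identically only if $d=d'$ and $s_3=s_1d$. For equal colors $\alpha$, this makes $\alpha$ a double root of $D$, and so a root of $\chi$.
\end{proof}

\subsection{Transitivity over $\FF_p$}
\begin{definition}
An element $g\in GL_\ell(\FF_p)$, with $\ell$ colors of product $\det(g)$, is {\it admissible} if either $\ell\geq4$ and $\mr(g)\geq3$, or $\ell=3$, $\mr(g)=2$ and no color is an eigenvalue.
\end{definition}

\begin{theorem}\label{rank-three-theorem}
Fix $\delta>0$, and let $p$ be large in terms of $\delta$. If $h\in GL_3(\FF_p)$ is admissible, then all frames of $h$ having an ordinary adjacent pair of order at least $p^\delta$ lie in one Hurwitz orbit $\Omega(h)$.
\end{theorem}

The proof uses two known estimates.
\begin{itemize}
\item (Weil; see \cite{Deligne}.) On an absolutely irreducible curve over $\FF_p$, a character of bounded conductor that is ramified at some place has sum $O(\sqrt p)$, provided the genus is bounded. We apply this to characters of $\FF_p^\times$, $J$ and $T_y$, evaluated on maps of bounded degree.
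\item (Corvaja and Zannier \cite[Corollary 2]{CZ}.) Let an absolutely irreducible curve of bidegree $(2,2)$ in $(\Fbar^\times)^2$ not be a translate of a subtorus. It has $O(\max\{(mm')^{1/3},mm'/p\})$ points in the product of the subgroups of orders $m$ and $m'$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{rank-three-theorem}]
Fix an ordering of the colors. Each statement below has a mirror image with $x$ and $y$ exchanged. Call $y$ {\it typical} if it is ordinary, $y^2\neq4d'$, and the crossing by $t_1$ is not special. By Lemma~\ref{Cayley-lemma}, all but $O(1)$ values are typical.

\step{Step 1: raising the order.}
Twisting the given pair produces at least $p^\delta/2$ values of the other trace. One of these is typical and has order at least $p^{\delta/3}$.

Now let $y$ be typical of order $m$. As in \eqref{conic}, write $x=\kappa_+\zeta+\kappa_0+\kappa_-\zeta^{-1}$, where $\kappa_+\kappa_-\neq0$. The curve
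\begin{equation}\label{curve}
\kappa_+\zeta+\kappa_0+\kappa_-\zeta^{-1}=\mu+d\mu^{-1}
\end{equation}
is absolutely irreducible. At its four places at infinity, $(\zeta,\mu)$ has valuations $(\pm1,\pm1)$ with all four choices of sign, so it is not a translate of a subtorus.

Twisting moves $\zeta$ through a coset of the group of order $m$. If $x$ is typical of order $m'$, then $m'$ divides $p^2-1$ and $\mu^2/d$ has order $m'$. As $p^2-1$ has $p^{o(1)}$ divisors, at most $p^{o(1)}\max\{m^{2/3},m^2/p\}$ values of $\zeta$ give a typical $x$ of order at most $m$. This is $o(m)$ for $p^{\delta/3}\leq m<p^{0.9}$. Repeating, we reach a typical trace of order at least $p^{0.9}$.

\step{Step 2: excellent traces.}
Choose $\epsilon=\pm1$ with $p-\epsilon\equiv2\bmod 4$, and let $\eta$ be the quadratic character of $\FF_p^\times$. Call a typical $x$ {\it excellent} if $T_x$ has order $p-\epsilon$ and the powers of $X$ include all squares in $T_x$. The frames at a last vertex fall into two {\it halves} according to the sign $\eta(\chi_{12}(\rho))$, where $\rho$ is the root of $\Lambda$. By Lemma~\ref{coordinates-lemma}(ii), each half at an excellent vertex lies in one orbit.

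We claim that if $y$ is typical and $H\subset T_y$ is a coset with $|H|\geq p^{0.9}$, then at least $|H|p^{-o(1)}$ elements of $H$ give an excellent $x$. Take the $\FF_p$-form of \eqref{curve} in which $\zeta\in T_y$, and $\mu$ has norm $d$ in the quadratic \'etale algebra with $p-\epsilon$ elements of norm one. A typical $x$ arising from this curve is excellent if, for every odd prime $r$ dividing $p-\epsilon$, the element $\mu^2/d$ is not an $r$th power in the norm-one group.

Detect these conditions with characters $\xi(\zeta)\omega(\mu^2/d)$, where $\omega$ has odd order. The absolute values of the coefficients sum to $p^{o(1)}$. The valuations at infinity are $(\pm1,\pm2)$, so each nontrivial such character is ramified. The main term is at least $|H|p^{-o(1)}$ and the error is at most $p^{1/2+o(1)}$, which proves the claim.

Thus our frame can be moved to an excellent vertex. Moreover, in the bipartite graph whose vertices are halves and whose edges are frames, every excellent half has at least $p^{0.9}$ edges to excellent halves.

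\step{Step 3: counting edges.}
We show that sets $\AAA,\BBB$ of halves at ordinary first and last vertices are joined by
\begin{equation}\label{mixing-three}
e(\AAA,\BBB)=\frac{|\AAA||\BBB|}{4|J|}+O\left(p^{3/4}\sqrt{|\AAA||\BBB|}\right)
\end{equation}
edges. Use Lemma~\ref{coordinates-lemma}(iii) and expand in characters $\psi$ of $J$ and characters of the two signs. This produces matrices, indexed by ordinary $x,y$,
\[
K_{\psi,a,b}(x,y)=\sum_{Q_{x,y}(\rho)=0}\psi(\Lambda_\rho)\,\eta(\chi_{12}(\rho))^a\,\eta(\chi_{23}(\rho))^b,\qquad a,b\in\{0,1\}.
\]
Here $K_{1,0,0}=1+\eta(\Delta)$, and the term $1$ gives the main term. It suffices to bound the operator norms of $K=\eta(\Delta)$ and of the other matrices $K=K_{\psi,a,b}$ by $O(p^{3/4})$. This follows if
\begin{equation}\label{correlation}
\sum_xK(x,y)\overline{K(x,\tilde y)}=O(\sqrt p)
\end{equation}
for all but $O(p)$ pairs $(y,\tilde y)$, or if the mirror statement holds.

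For typical $y$, the polynomial $\Delta(\cdot,y)$ has two distinct roots. These are not independent of $y$, since otherwise \eqref{Cayley} would hold identically. So outside $O(p)$ pairs, the double covers $\rho\mapsto x$ for $y$ and $\tilde y$ have different branch points. This gives \eqref{correlation} for $\eta(\Delta)$, and shows that the fiber product $C$ of the two covers is absolutely irreducible.

For the other matrices we may assume by symmetry that $(\psi,a)\neq(1,0)$. Since $\chi_{12}(\rho)\chi_{23}(\rho)=D(\rho)$, the sum \eqref{correlation} is, up to $O(1)$, the sum over $(\rho,\tilde\rho)\in C(\FF_p)$ of
\[
\Psi(\rho)\overline{\Psi(\tilde\rho)}\,\eta\bigl(\chi_{23}(\rho)\tilde\chi_{23}(\tilde\rho)\bigr)^{a+b},\qquad\text{where }\Psi(\rho)=\psi(\Lambda_\rho)\eta(D(\rho))^a.
\]
The character $\Psi$ is ramified at a root $\gamma$ of $D$. Indeed, take $\gamma=\alpha_2$ if $a=1$, and otherwise take a root of the conductor of $\psi$.

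Choose $x\in\Fbar$ with $\chi_{12}(\gamma)=0$, and let $\gamma,\tilde r$ be the roots of $Q_{x,\tilde y}$. The polynomial $\chi_{12}$ does not divide $D$, since otherwise $\alpha_1$ or $\alpha_3$ would be an eigenvalue of $h$. By \eqref{DJ}, the equality $\tilde r=\gamma$ means $\chi_{12}'(\gamma)\tilde\chi_{23}(\gamma)=D'(\gamma)$, which therefore holds for at most one $\tilde y$. For the other $\tilde y$, the same identity shows that $\tilde r$ is a root of neither $D$ nor $\tilde\chi_{23}$. At $(\gamma,\tilde r)$ the curve $C$ is then \'etale over the $\rho$-line, and only the factor $\Psi(\rho)$ is ramified. Weil's bound gives \eqref{correlation}.

\step{Step 4: conclusion.}
Let $(\AAA,\BBB)$ be a component of the graph on excellent halves. Step 2 gives $e(\AAA,\BBB)\geq p^{0.9}\max\{|\AAA|,|\BBB|\}$, so both sets have size at least $p^{0.9}|J|$ by \eqref{mixing-three}. Applying \eqref{mixing-three} again, any two components would be joined by an edge. So there is only one. Finally, $\sigma_1$ and $\sigma_2$ each preserve one excellent pair in a frame with $x,y$ both excellent. Hence all orderings of the colors give the same orbit.
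\end{proof}

\section{A distinguished orbit in every length}\label{induction-section}

Let $g\in GL_\ell(\FF_p)$ be admissible. For $\ell\geq4$, call a vertex {\it good} if it is linked and its residual operator is admissible for the remaining colors. For $\ell=3$, call it good if its residual trace is ordinary of order at least $p^{1/3}$. All frames at a good vertex for $\ell=3$ lie in $\Omega(g)$.

\begin{theorem}\label{induction-theorem}
Let $p$ exceed an absolute constant. To each admissible $g$ with $\ell\geq4$ one can assign a Hurwitz orbit $\Omega(g)$ with the following property. It contains every frame obtained by attaching a good vertex, with residual operator $h$, to a frame in $\Omega(h)$.
\end{theorem}

We will repeatedly compress an operator $N$ to $\ker\phi$ along $v$, using three facts.
\begin{itemize}
\item The rank drops by at most two.
\item It does not drop if $\phi$ is nonzero on $\ker N$ and $v$ is outside the image of $N$.
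\item For invertible $N$, the compression is invertible exactly when $\phi(N^{-1}v)\neq0$.
\end{itemize}

\begin{lemma}\label{count-lemma}
For admissible $g$ there are $(1+o(1))p^{2\ell-3}$ linked last vertices of each color $b$. Each line $\langle v\rangle$ or $\langle\phi\rangle$ occurs in at most $p^{\ell-2}$ of them, and a proportion $1-o(1)$ of them are good.
\end{lemma}
\begin{proof}
Eigenspaces have codimension at least two, so there are $O(p^{\ell-3})$ eigenlines. Any other line occurs in exactly $p^{\ell-2}$ vertices, and $\phi$ is an eigenvector in at most $p^{\ell-3}$ of these. This and its dual give the first two assertions. In particular, $v$ or $\phi$ lies in a given proper subspace with probability $O(1/p)$.

For $\ell=3$, each ordinary trace occurs $|J|=(1+o(1))p^2$ times, which suffices. For $\ell\geq4$ put $N=g^{-1}-\lambda^{-1}$. When $N$ is singular, compression preserves its rank with probability $1-O(1/p)$. If $\ell\geq5$, only the at most five $\lambda$ with $\rank N\leq4$ matter, and we are done.

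If $\ell=4$, it remains to exclude each color $\lambda$ with $N$ invertible. The form $\phi(N^{-1}v)$ is not a multiple of the irreducible form $\phi((g-b)v)$, because $g$ has minimal polynomial of degree four. It therefore vanishes with probability $O(1/p)$.
\end{proof}

\begin{lemma}\label{edge-lemma}
Let $\ell\geq4$, and let $s=(v,\phi)$ be a good first vertex of an admissible $g$, with residual operator $h$ on $P=\ker\phi$. Choose at random a linked last vertex $s'=(v',\phi')$ of $h$ of a given color, and set $\phi'(v)=0$. With probability $1-o(1)$, the vertex $s'$ is good for both $h$ and $g$, and $s$ is good for the residual operator $h'$ of $s'$ in $g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{count-lemma} we may assume that $s'$ is good for $h$, and it is then linked for $g$. The residual operator of $s$ in $h'$ is that of $s'$ in $h$. Also $s$ is linked for $h'$, unless $v'$ is proportional to the $P$-component of $g^{-1}v$, or $\phi'$ to $\phi g^{-1}|_P$.

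Suppose that $N=g^{-1}-\lambda^{-1}$ is singular. As $s$ is linked, some vector of $\ker N$ has nonzero $P$-component, and the image of $N$ does not contain $P$. So compression at $s'$ preserves the rank of $N$ with probability $1-O(1/p)$. As before, this finishes the case $\ell\geq5$.

For $\ell=4$ it shows that $\mr(h')=2$ and that $h'$ shares no eigenvalue with $g$. Let $s,s'$ have colors $\alpha_1,\alpha_4$. Two points remain.

First, let $\lambda\in\{\alpha_1,\alpha_2,\alpha_3\}$ with $N$ invertible, and let $R$ be the compression of $N^{-1}$ to $P$ along $v$. We need $\phi'(Rv')\neq0$. This has probability $1-O(1/p)$ unless $R=\kappa(h-\alpha_4)$ for a scalar $\kappa$, so suppose the latter. Since $(g-\lambda)N^{-1}=-\lambda g$, the operator $(h-\lambda)R+\lambda h$ has rank at most one. Thus $\kappa\neq0$ and $R$ is invertible. If $\lambda=\alpha_1$, this contradicts $\det R=\phi(Nv)/\det N=0$. Otherwise, observe that $\kappa(X-\lambda)(X-\alpha_4)+\lambda X$ must divide the characteristic polynomial of $h$. The remaining root $\alpha_2\alpha_3/\lambda$ is a color of $h$, contrary to admissibility.

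Second, the middle pair must be ordinary for $h'$. By Section~\ref{pairs-subsection}, this fails only if $f_1$ kills one of its eigenvectors $e$, or dually. Fix its trace, so that $s'$ runs over an orbit of $\FF_p[h]^\times$ and $e$ moves with it. If $e$ has eigenvalue $\mu$, then $(h-\mu)e$ is a nonzero multiple of $hv'$, so $e$ is cyclic for $h$. Hence the nonzero functional $f_1|_P$ kills $e$ with probability $O(1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{induction-theorem}]
Induct on $\ell$, and choose two members $a,b$ of the multiset of colors. Join a linked first vertex $(v,\phi)$ of color $a$ to a linked last vertex $(v',\phi')$ of color $b$ when $\phi(v')=0=\phi'(v)$. This says exactly that the second is a last vertex of the residual operator of the first.

We bound edges by the usual eigenvalue method (see \cite{Haemers}). The point-hyperplane incidence matrix of $E$ is the sum of a constant matrix with entries at most $1/p$ and a matrix of norm $p^{(\ell-2)/2}$. Expand the product of the two incidence conditions into four terms, and use the bound $p^{\ell-2}$ of Lemma~\ref{count-lemma} in the two mixed terms. For sets $\AAA,\BBB$ of vertices this gives
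\begin{equation}\label{mixing}
e(\AAA,\BBB)\leq p^{-2}|\AAA||\BBB|+\left(2p^{(3\ell-8)/2}+p^{\ell-2}\right)\sqrt{|\AAA||\BBB|}.
\end{equation}
The expression in parentheses is $O(p^{2\ell-6})$, as $\ell\geq4$.

Now retain only the good vertices, and the edges at which each end is good for the residual operator of the other. By Lemma~\ref{edge-lemma} and its mirror image, every vertex has degree at least $(1-o(1))p^{2\ell-5}$. By \eqref{mixing}, a component has at least $(1-o(1))p^{2\ell-3}$ vertices on each side. This is more than half of all linked vertices, so the graph is connected.

For each good vertex, the frames in the statement lie in one orbit. The two ends of an edge give the same orbit. To see this, insert between them a frame of the middle operator, taken from its distinguished orbit if $\ell\geq5$. By induction the result belongs to both. Letting $a,b$ vary shows that all good vertices give the same orbit.
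\end{proof}

\section{A pair of large order}\label{pair-section}

\subsection{A congruence for orbit sizes}
\begin{proposition}\label{congruence}
Let $c\in GL_n(\FF_q)$ be regular elliptic, with $n\geq2$, and let $N$ be its order modulo scalars. Every orbit $\OOO$ of the pure braid group on factorizations of $c$ into $\ell$ reflections has size divisible by $N^{\lceil\ell/2\rceil}$.
\end{proposition}
\begin{proof}
Let $H=\{y\in\CC^\ell:\sum y_i=0\}$, and let $H^\circ$ be the part with distinct coordinates. The orbit $\OOO$ defines a covering of $H^\circ$, whose points over $y$ are homomorphisms from $\pi_1(\CC\setminus y)$, based far to the right, into $GL_n(\FF_q)$. By the Riemann existence theorem it extends to a finite morphism $\pi:\mathcal X\to H$ with $\mathcal X$ normal.

One full rotation of $y$ is the full twist, which conjugates each tuple by $c^{\pm1}$. So the action $t\cdot y=t^Ny$ of $\CC^\times$ lifts to $\mathcal X$, with the $N$th roots of unity acting as conjugations by powers of $c$.

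Suppose that some coordinate $y_i$ of $y\in H$ differs from all the others. We claim that each point over $y$ has trivial stabilizer. By normality, these points correspond to the components of $\pi^{-1}(U\cap H^\circ)$, for a small ball $U$ about $y$. One fixed loop around the $i$th point serves throughout $U$, and its image is a reflection that is constant on each component. A power of $c$ preserving a component commutes with this reflection. It then has an eigenvector over $\FF_q$, and so is scalar. This proves the claim.

The remaining $y$ form finitely many subspaces of dimension at most $\lfloor\ell/2\rfloor-1$. A generic subspace $H'\subset H$ of dimension $k=\lceil\ell/2\rceil$ meets them only at $0$. Thus $\pi^{-1}(H'\setminus0)$ is a principal $\CC^\times$-bundle over a variety $Y$ that is finite over $\PP(H')$, of degree $|\OOO|/N$. The $N$th power of this bundle is the pullback of the tautological bundle. Hence the hyperplane class pulls back to $N$ times an integral class. Evaluating its $(k-1)$st power on $Y$ shows that $N^{k-1}$ divides $|\OOO|/N$.
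\end{proof}

\subsection{Orbits without large pairs are too small}
From now on $c$ is as in Theorem~\ref{elliptic-theorem}, with order $N$ modulo scalars, and $\delta_0=1/500$. Note that $\ell\geq n\geq3$. We record two consequences of $N\geq p^{3(n-1)/4}$ for an eigenvalue $\beta$ of $c$, valid for large $p$:
\begin{equation}\label{eigenvalues}
\beta^{1+p^i}\notin\FF_p\ \ (0\leq i<n),\qquad\quad \beta^k\neq\beta^{kp^i}\ \ (0<i<n,\ 1\leq k\leq n).
\end{equation}
Failure of the first would give $n=2i$ and $N\leq p^{n/2}+1$. Failure of the second would put $\beta^k$ in a proper subfield, so that $N\leq2np^{n/2-1}$.

\begin{proposition}\label{opening}
For large $p$, every Hurwitz orbit of reflection factorizations of $c$ contains a tuple with a pair of order at least $p^{\delta_0}$ whose product does not have eigenvalue $1$.
\end{proposition}
\begin{proof}
Fix a pure braid orbit $\OOO$. A conjugacy class of tuples contains at most $[n]_p$ factorizations of $c$. By Proposition~\ref{congruence}, the number of classes meeting $\OOO$ is at least
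\begin{equation}\label{lower}
N^{\lceil\ell/2\rceil}/[n]_p\geq\tfrac12\,p^{n\ell/12}.
\end{equation}

Suppose that no pair as stated occurs in the Hurwitz orbit. For given colors, $a_{ij}a_{ji}$ then takes $O(p^{2\delta_0})$ values. For a triple put $b=a_{12}a_{23}a_{31}$ and $b'=a_{13}a_{32}a_{21}$. The three pairs determine $bb'$. By \eqref{move}, they and the pair $(t_1t_2t_1^{-1},t_3)$ determine $b-\alpha_1^{-1}b'$. So for given colors, a product of Gram entries around a cycle of length at most three takes at most $S=O(p^{8\delta_0})$ values.

Let a connected block $B$ of length $k$ be given, and let $t=1+vf$ be an entry linked to it. We claim that the row and column of $t$ against $B$ have at most $kS^{2k}$ possibilities, up to scaling. After conjugating $t$ by entries of $B$, we may assume that it follows $B$. Choose $t_i$ in $B$ that sees $v$, and scale so that $f_i(v)=1$. By Corollary~\ref{chain-corollary}, a braid depending only on $B$ and $i$ keeps $t_i$ and makes all other entries $1+v_j'f_j'$ of $B$ see $v_i$. The cycle products $f(v_i)f_i(v)$ and $f_j'(v_i)f(v_j')f_i(v)$ determine $f$ on the roots of $B$. This leaves $S^k$ possibilities for the row. Starting from a root seen by $t$, the dual argument leaves $S^k$ for the column.

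Every factorization of $c$ has a connected block of length $k\leq2n$ whose roots span $V$ and whose covectors span $V^*$. Indeed, start from $t_1$ and repeatedly add an entry that sees the span of the roots so far and enlarges it. Then do the same dually, and take the union.

There are at most $2^\ell$ choices for the positions of this block. Move it to the front and apply Corollary~\ref{chain-corollary} within it, at a cost of $k^{2k}k!$ choices. All entries outside the block are linked to it, and are determined by their rows and columns against it. By the claim and Lemma~\ref{lifting-lemma}, the number of conjugacy classes is at most
\[
2^\ell(2n)^{6n}\left(2nS^{4n}\right)^\ell\leq\left(Cp^{32\delta_0}\right)^{n\ell}
\]
for an absolute constant $C$. As $32\delta_0<1/12$, this contradicts \eqref{lower}.
\end{proof}

\section{A generic block}\label{block-section}

To use Theorem~\ref{induction-theorem} we need a pair of large order inside admissible blocks of lengths three and four. This can fail for tuples that become monomial, symplectic or two-dimensional after rescaling. We show that these are the only obstacles, and that $c$ avoids them.

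\subsection{Excluding monomial tuples}
A {\it seed} is a block of length three in which an adjacent pair has order at least $p^{\delta_0/27}$, and the remaining entry crosses this pair non-specially.

\begin{lemma}\label{seed-lemma}
For large $p$, every Hurwitz orbit of reflection factorizations of $c$ contains a tuple with a seed.
\end{lemma}
\begin{proof}
Move the pair of Proposition~\ref{opening} to the front. Some later entry can be made to cross it. If $\mu_\pm\notin\FF_p$, any linked entry will do, since Frobenius exchanges the two eigenlines. Otherwise apply Lemma~\ref{seeing-lemma} in $V$ to the later entries, with $Y=\langle e_+\rangle$. If $e_-^*$ vanished on the resulting subspace, that subspace would be stable under $t_1t_2$, and hence under $c$. So some entry has $f(e_+)e_-^*(v)\neq0$.

Suppose from now on that no seed occurs in the orbit.

\step{Step 1: crossings force equal colors.}
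Let an entry cross a pair of order at least $p^{\delta_0/9}$. The crossing is special. Twisting produces many ordinary values of $y$ of order at least $p^{\delta_0/27}$, and the reverse crossing is special for each of them. So \eqref{Cayley} holds identically. By Lemma~\ref{Cayley-lemma}, the three colors equal some $\alpha$.

Apply this to our pair, and rescale its color $\alpha$ to $-1$. Let $W$ be the quotient of $E\otimes\Fbar$ by the kernel of the rescaled Gram matrix. By connectedness, the tuple acts irreducibly on $W$. Put $\Pi=\langle e_+,e_-\rangle$ and $\Pi^\perp=\ker e_+^*\cap\ker e_-^*$. A {\it swap} on $(e_+,e_-)$ is a reflection that exchanges these two lines and fixes $\Pi^\perp$ pointwise. Both $t_1$ and $t_2$ are swaps.

For a crossing entry put $\theta_\pm=f(e_\pm)e_\pm^*(v)$. In \eqref{conic} one has $\kappa_0=-2-\theta_+-\theta_-$ and $\kappa_+\kappa_-=\theta_+\theta_-$. Since the crossing is special,
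\begin{equation}\label{theta}
\theta_+=\theta_-=-1.
\end{equation}

\step{Step 2: an entry crossing a pair of swaps of order at least $p^{\delta_0/3}$ is a swap on the same lines.}
By \eqref{theta}, we may write its root and covector as
\[
v_3=e_+-e_-+u,\qquad f_3=e_-^*-e_+^*+u^*,
\]
where $u\in\Pi^\perp$, $u^*|_\Pi=0$ and $u^*(u)=0$. Suppose that $u\neq0$. It is fixed by $t_1,t_2,t_3$. Apply Lemma~\ref{seeing-lemma} to the other entries with $Y=\langle u\rangle$. By irreducibility, we obtain an entry $1+v'f'$ such that $f'(u)\neq0$ and one of $e_+^*,e_-^*,u^*$ is nonzero on $v'$.

Twisting gives $t_2$ the root $e_+-\zeta e_-$, with $\zeta$ running over a coset of size at least $p^{\delta_0/3}$. The pair $(t_2,t_3)$ then has order at least $p^{\delta_0/9}$ for most $\zeta$. Its eigenvectors and eigencovectors are
\[
e_++\frac{\zeta u}{\zeta-1},\quad e_-+\frac{u}{\zeta-1},\qquad\quad e_+^*+\frac{u^*}{\zeta-1},\quad e_-^*+\frac{\zeta u^*}{\zeta-1}.
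\]
The entry $1+v'f'$ crosses it for all but $O(1)$ values of $\zeta$. But its $\theta_+$, as a function of $\zeta$, is either zero or has a pole at $1$. This contradicts \eqref{theta}. Hence $u=0$, and dually $u^*=0$.

\step{Step 3: testing a fourth entry.}
Let $t_1,t_2,t_3$ be swaps on $(e_+,e_-)$ whose first pair has order at least $p^{\delta_0}$, and let $s$ be a later entry. We claim that one of the following holds.
\begin{enumerate}
\item[(a)] The entry $s$ permutes the lines $\langle e_\pm\rangle$ and preserves $\Pi^\perp$.
\item[(b)] It is an involution that sends one of $e_\pm$ into $\Pi^\perp$, and its root and covector both have zero component along the other.
\end{enumerate}
Twisting the first pair and applying $\sigma_2^{-1}$ yields many triples of swaps, with different last entries $t$ and with first pairs of order at least $p^{\delta_0/3}$. One more move makes $s^{-1}ts$ an entry. By Step 2, it is a swap or it does not cross the first pair.

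If it is a swap for three choices of $t$, then $s$ preserves $\Pi$ and $\Pi^\perp$. It also conjugates a nonscalar diagonal operator on $\Pi$ to a diagonal one, and (a) follows.

Otherwise it fails to cross for many $t$. The compressions of $s$ and $s^{-1}$ to $\Pi$ are nonzero. So by \eqref{conic}, after possibly exchanging the signs, the compression of $s^{-1}$ has image $\langle e_+\rangle$ and that of $s$ kills $e_-$. Both are singular, which forces $\det s=-1$. Then $s=s^{-1}$, and its compression is the projection onto $e_+$ along $e_-$. This is (b).

\step{Step 4: the tuple is monomial.}
Suppose that a block $B$ at the front permutes independent lines $\langle e_1\rangle,\ldots,\langle e_k\rangle$ and fixes a complement pointwise. Suppose also that it contains a pair of swaps of order at least $p^{\delta_0}$, and that its other entries are transitive on the lines. The triple from Step 2 is such a block.

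For any $i\neq j$ we can braid $B$ so that it begins with a triple as in Step 3 on $(e_i,e_j)$. Indeed, moving the pair past an entry either conjugates the pair by that entry, or conjugates the entry by a diagonal operator. The other entries induce the full symmetric group, so the pair can be brought to $(e_i,e_j)$. Lemma~\ref{seeing-lemma}, applied to those entries with $Y=\langle e_i\rangle$, then supplies the third swap.

If $B$ is not the whole tuple, irreducibility gives a later entry $s$ that sees some $e_i$. Apply Step 3 for each $j\neq i$. If (a) ever holds, then $s$ is monomial on the same lines. If (b) always holds, then $s$ swaps $e_i$ with a new vector $e_{k+1}$ in the complement, and its root and covector involve no other $e_j$. In either case we may enlarge $B$. So the whole tuple is monomial on $W$.

The three swaps of Step 2 have dependent roots in $W$, so the rescaled Gram matrix is singular. Thus $-\alpha\in\FF_p$ is an eigenvalue of $c\oplus1$. Therefore $\alpha=-1$ and $W=V\otimes\Fbar$. A cycle of $c$ on the lines of length $k\geq2$ would give two eigenvalues with equal $k$th powers, contrary to \eqref{eigenvalues}. So the lines are the eigenlines of $c$, and Frobenius permutes them in an $n$-cycle. But $t_1$ commutes with Frobenius and induces a transposition, which is impossible for $n\geq3$.
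\end{proof}

\subsection{Passing to bounded length}
Call a connected tuple {\it skew} if its colors all equal some $\alpha$, and $M(\alpha)$ is conjugate to a skew-symmetric matrix by a diagonal matrix over the algebraic closure. After rescaling, this says that the entries are transvections for one alternating form. Hurwitz moves therefore preserve skewness.

By \eqref{KC}, the spectrum of a skew product is stable under $\lambda\mapsto\alpha^2/\lambda$. So by \eqref{eigenvalues}, no factorization of $c$ is skew. Note also that $\mr(c\oplus1)\geq3$ when $\ell\geq4$.

\begin{lemma}\label{core-lemma}
For $\ell\geq4$ and large $p$, every orbit contains a tuple with a connected block of length at most $19$ that contains a seed, is not skew, and has product with $\mr\geq3$.
\end{lemma}
\begin{proof}
A seed $T$ is connected. Its product has $\mr=2$, since otherwise both pairs would have a fixed eigenvalue and $y(\zeta)$ would be constant. So $T$ has at most four defects: it may be skew, and $M(\lambda)$ has rank two for at most three $\lambda$.

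Corollary~\ref{chain-corollary} gives connected blocks $T=B_3\subset B_4\subset\cdots\subset B_\ell$, in which every new entry sees a root of $T$. For each defect, let $B_j$ be the first block without it, and let $t$ be its new entry. Every entry of $B_{j-1}\setminus T$ is linked to $T$. In the skew case this is because the graph of $B_{j-1}$ is symmetric. In the other case, the rows of $T$ span the row space of $M(\lambda)$ on $B_{j-1}$, and no column is zero.

The absence of the defect is witnessed by $t$ and at most two entries of $B_{j-1}\setminus T$. For the rank, use a nonzero $3\times3$ minor extending a nonzero $2\times2$ minor of $T$. For skewness, normalize $M(\alpha)$ to be skew-symmetric on $B_{j-1}$. Then either $t$ has another color, or a $2\times2$ minor shows that its row and column are not proportional. Adjoin these witnesses to $T$, together with an entry of $B_{j-1}$ that sees the root of $t$. Doing so for each defect gives the required block.
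\end{proof}

\subsection{Making the block generic}
\begin{proposition}\label{generic-proposition}
For each of infinitely many primes $p$, let a reflection factorization of length $\ell\geq4$ be given, of an element as in Theorem~\ref{elliptic-theorem}. There is a $\delta>0$ such that, for infinitely many of these $p$, its orbit contains a tuple with the following properties.
\begin{enumerate}
\item[(i)] The block $(t_1,t_2,t_3)$ has admissible product, and its first pair is ordinary of order at least $p^\delta$.
\item[(ii)] The entry $t_4$ is linked to this block, and $(t_1,\ldots,t_4)$ has admissible product.
\end{enumerate}
\end{proposition}
\begin{proof}
We work within the block of Lemma~\ref{core-lemma}, and pass freely to infinite subsequences of the primes. Let the block have length $k$ and Gram matrix $G_0$, with the seed at the front. Let $\OOO$ be the set of all Gram matrices of tuples in its orbit.

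A {\it family} consists, for each $p$ in a subsequence, of a variety $Z$ of Gram matrices over $\Fbar$ and a probability measure on $Z\cap\OOO$. We require $Z$ to be irreducible, of bounded degree, and stable under diagonal conjugation. We also require an $\varepsilon>0$ with this property: for each fixed $e$, a polynomial of degree at most $e$ that is nonzero on $Z$ vanishes on a set of measure $O_e(p^{-\varepsilon})$.

The diagonal conjugates of $G_0$ give a family. Choose a family containing $G_0$ for which $\dim Z$ is largest. Its translate by any fixed braid is again a family. The characteristic polynomial of the product is constant on $Z$, since it is constant on $\OOO$.

\step{Step 1: saturation.}
Suppose that the trace of an adjacent pair is nonconstant on $Z$. We claim that $Z$ is stable under the flows of this pair. Outside a set of measure $o(1)$, the pair has order at least $p^{\varepsilon/3}$. Discard that set and apply a uniformly random power of the twist. Distinct powers of $w$ modulo scalars have the form $w-r$ for distinct $r\in\PP^1$.

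The new measure lives on the closure $Z'$ of the set of all flows of points of $Z$. A polynomial that is nonzero on $Z'$ pulls back to a nonzero rational function of bounded degree on $Z\times\PP^1$. So $Z'$ is a family, with $\varepsilon/3$ in place of $\varepsilon$, and $Z'=Z$ by maximality. The same argument applies to translates of $Z$. It also applies to the large pair of the seed, whether or not its trace is constant.

\step{Step 2: all pairs vary.}
Let $K$ be the function field of $Z$. Call a pair {\it rich} if the discriminant of its product is not a square in $K$. A rich pair has nonconstant trace. The crossing in the seed is non-special at $G_0$, hence at the generic point. Since $Z$ is stable under the flow, Section~\ref{pairs-subsection} shows that the other adjacent pair of the seed is rich.

Next, let $(t_1,t_2)$ be rich and let $t_3$ be linked to it at the generic point. Conjugation of $K(\mu_+)$ over $K$ exchanges the eigenlines. So $f_3(e_\pm)$ and $e_\pm^*(v_3)$ are all nonzero, and $t_3$ crosses the pair. If the crossing is not special, then $(t_2,t_3)$ is rich as before. If it is special, the discriminant of $(t_2,t_3)$ is $(\kappa_+-\kappa_-)^2$. Conjugation negates the nonzero element $\kappa_+-\kappa_-$, so again the pair is rich.

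Suppose now that $Z$ is stable under the pure braids on the first $j$ entries, and that their adjacent pairs are rich in every translate by a braid on these entries. This holds for $j=2$ once a rich pair is moved to the front. By Corollary~\ref{chain-corollary} at the generic point, we may assume that $t_{j+1}$ is linked to the first $j$ entries.

Flows of the pairs $(1,2),\ldots,(j-1,j)$, in turn, sweep $v_j$ through a set spanning $\langle v_1,\ldots,v_j\rangle$, and similarly for $f_j$. So $a_{j,j+1}a_{j+1,j}\neq0$ generically. By the previous paragraph, $(t_j,t_{j+1})$ is rich in each of the translates. The corresponding twists, together with the pure braids on $j$ strands, generate the pure braid group on $j+1$ strands. That group is transitive on the arcs joining two given strands, so the supposition holds for $j+1$.

By induction, all pairs are rich in all translates of $Z$, and all flows preserve these translates. In particular all $a_{ij}$ with $i\neq j$ are generically nonzero, and both pairs in any triple are generically ordinary.

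A triple with such nonzero entries is skew exactly when its colors equal some $\alpha$ and $\det M(\alpha)=0$. If every triple were skew, normalizing the first row and column of $M(\alpha)$ would show that a point of $\OOO$ is skew. So some triple is not skew. Move it to the front, and let $h$ be its product at the generic point, acting on $U=\langle v_1,v_2,v_3\rangle$.

\step{Step 3: $f_4$ kills no eigenvector of $h$.}
Suppose otherwise. Flows of the entries $t_4,\ldots,t_k$ leave $h$ unchanged, and sweep $f_4$ through an irreducible set spanning $\langle f_4,\ldots,f_k\rangle$. As $h$ has finitely many eigenlines, one of them is killed by all these covectors. It is then an eigenline of the whole product, so its eigenvalue is a constant.

Rescale this constant to $1$. Then $v_1,v_2,v_3$ are dependent modulo $\ker G$ throughout $Z$, while $v_1,v_2$ are generically independent. Sweeping $v_3$ through a set spanning $\langle v_3,\ldots,v_k\rangle$ shows that $G$ has rank two. This contradicts $\mr\geq3$.

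It follows that the product $g_4$ of the first four entries has $\mr(g_4)=3$. Indeed, an eigenspace of dimension two would meet $U$ in an eigenvector of $h$ killed by $f_4$.

\step{Step 4: $h$ has no eigenvalue $\lambda$ in $\Fbar$.}
Suppose it does, and rescale so that $1$ is not an eigenvalue of $h$. Then $E$ is the direct sum of $U$ and the fixed space of $H=t_1t_2t_3$. Put $\tau_i=t_i-1$. Let $R=e\,e^*$ be the rank one operator $\adj(\lambda-h)$, extended by zero on the fixed space.

An infinitesimal flow of $(t_3,t_4)$ changes $H$ by $H[\tau_4,\tau_3]$, while $\det(\lambda-H)$ remains zero. Hence $\Tr(R[\tau_4,\tau_3])=0$. Equivalently $\Tr(\beta\tau_3)=0$, where $\beta$ is the commutator of $R$ with the compression of $\tau_4$ to $U$.

If $(v,\phi)$ is the last vertex of the triple, then $\tau_3=v\phi(h-1)$ on $U$. Order the triple so that Lemma~\ref{flows-lemma} applies over $\overline K$. Then the relation holds for a dense set of last vertices, and so
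\[
(h-1)\beta=\kappa(h-\alpha_3)
\]
for a scalar $\kappa$. If the colors are equal, then $h-\alpha_3$ is invertible while $\rank\beta\leq2$, so $\beta=0$. If they are not, the relation holds with two different colors in the role of $\alpha_3$, and again $\beta=0$.

Two rank one operators thus commute, so $f_4(e)=0$ or $f_4|_U$ is proportional to $e^*$. In both cases $f_4$ kills an eigenvector of $h$, contrary to Step 3.

\vskip.08in
The algebraic requirements in (i) and (ii) are open conditions of bounded degree, and we have shown that they hold at the generic point. They therefore hold on a set of measure $1-o(1)$. So does the bound on the order, for small $\delta$, since the trace is nonconstant.
\end{proof}

\section{Proofs of Theorems~\ref{main-theorem}, \ref{elliptic-theorem} and \ref{counterexample-theorem}}\label{proof-section}

\subsection{Proof of Theorems~\ref{main-theorem} and \ref{elliptic-theorem}}
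Hurwitz moves preserve the multiset of determinants. For the converse, Lemma~\ref{lifting-lemma} lifts each factorization of $c$ to a frame of the admissible element $g=c\oplus1$, compatibly with Hurwitz moves. It suffices to show that for large $p$ this frame lies in $\Omega(g)$.

If $\ell=3$, then $n=3$, and the pair from Proposition~\ref{opening} is ordinary because $c$ has irreducible characteristic polynomial. Theorem~\ref{rank-three-theorem} applies.

Suppose that there were counterexamples with $\ell\geq4$ for infinitely many primes. Apply Proposition~\ref{generic-proposition} to them, and take $p$ large in terms of the resulting $\delta$. Write $g_j$ for the product of the first $j$ entries. These entries form a frame in $\Omega(g_j)$ for $j=3$ by Theorem~\ref{rank-three-theorem}, and then for $j=4$ by Theorem~\ref{induction-theorem}.

Assume this for some $j$ with $4\leq j<\ell$. By Corollary~\ref{chain-corollary}, moves on the later entries make $t_{j+1}$ linked to the first $j$. Since $\mr(g_{j+1})\geq\mr(g_j)\geq3$, the element $g_{j+1}$ is admissible and its last vertex is good. Theorem~\ref{induction-theorem} now gives the assertion for $j+1$. The case $j=\ell$ contradicts the choice of the counterexample. \qed

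\subsection{Proof of Theorem~\ref{counterexample-theorem}}
We use the lifting invariant of Fried and Serre \cite{Serre}. One has $GL_2(\FF_4)\cong\FF_4^\times\times A_5$. The reflections of determinant $\alpha\neq1$ are the products of the scalar $\alpha^2$ with a $3$-cycle, and a Singer cycle $c$ projects to a $5$-cycle. Fix $\ell$ determinants different from $1$ with product $\det(c)$. The corresponding factorizations of $c$ are then the factorizations of this $5$-cycle into $\ell$ three-cycles.

Each $3$-cycle has a unique lift of order three in the double cover $SL_2(\FF_5)$ of $A_5$. The product of the lifts is invariant under Hurwitz moves. A $5$-cycle is a product of two $3$-cycles, and we can lengthen a factorization by splitting a factor $b$ in two ways. The splitting $b=b^{-1}b^{-1}$ leaves the invariant unchanged. On the other hand, the matrices
\[
\begin{bmatrix}0&-1\\1&-1\end{bmatrix},\qquad\begin{bmatrix}0&2\\2&-1\end{bmatrix}
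\]
have order three in $SL_2(\FF_5)$, and their product has order six. A conjugate of their images is a splitting of $b$ that negates the invariant. So both values occur for each $\ell\geq3$. \qed

\section{Further remarks and questions}\label{remarks-section}

\subsection{Hurwitz spaces}
Consider covers of the sphere with monodromy in $GL_n(\FF_p)$, having a Singer cycle at infinity and a prescribed multiset of reflection classes at $\ell$ unordered finite branch points. Theorem~\ref{main-theorem} says that for $n\geq3$ and $p\geq p_0$ their moduli space is connected whenever it is nonempty. Lewis and Vinroot \cite{LV} have extended the counts of \cite{LRS} to special linear and unitary groups. Theorem~\ref{elliptic-theorem} covers the Singer cycles of every group between $SL_n(\FF_p)$ and $GL_n(\FF_p)$ for $n\geq3$ and large $p$, since these have order at least $[n]_p/n$ modulo scalars.

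\begin{question}
Does the analogue of Theorem~\ref{main-theorem} hold in the unitary groups?
\end{question}

\subsection{Other products}
Theorem~\ref{induction-theorem} applies to every $g$ with $\mr(g)\geq3$. The element $c$ was needed only to produce a seed and to exclude skewness. Thus the same proof shows that, for large $p$, any connected frame of such a $g$ that contains a seed and is not skew lies in $\Omega(g)$.

\subsection{The remaining cases of the conjecture}
We needed $p$ to be prime for the estimate of Corvaja and Zannier in Step 1 of the proof of Theorem~\ref{rank-three-theorem}. Over other fields that step must account for factorizations defined over a subfield. For $n=2$ one has $\mr(c\oplus1)=2$, so the induction of Section~\ref{induction-section} does not apply.

\begin{question}
Is $GL_2(\FF_4)$ the only group $GL_n(\FF_q)$ in which the conjecture fails?
\end{question}

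\end{document}
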